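\documentclass[11pt]{article}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newenvironment{proof}{\noindent {\it Proof.}\ }{\ \rule{1mm}{2mm}\medskip}

\newcommand{\z}{\mathbb Z}
\newcommand{\zp}{{\mathbb Z}/p{\mathbb Z}}

\begin{document}
\title{On critical pairs in $\zp$: a short proof of the
Hamidoune--Serra--Z\'emor theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $p\ge 53$ be prime, and let $A,B\subset\zp$ satisfy $|A|\ge 4$,
$|B|\ge 5$ and
$$
|A+B|\le |A|+|B|+1\le p-5.
$$
Hamidoune, Serra and Z\'emor showed that $A$ and $B$ arise from two
arithmetic progressions with a common difference by deleting at most two
terms from each. We give a short proof by lifting the problem to the
integers. It needs neither the theory of atoms nor the theorems of Vosper
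and of Hamidoune and R{\o}dseth.
\end{abstract}

\section{Introduction}
\subsection{Background and main result}

Let $p$ be a prime. By the Cauchy--Davenport Theorem, nonempty sets
$A,B\subset\zp$ with $A+B\neq\zp$ satisfy
$$
|A+B|=|A|+|B|+m
$$
for some $m\ge -1$. Critical pair theory describes $A$ and $B$ when $m$ is
small. Vosper \cite{VOS} treated $m=-1$, and Hamidoune and R{\o}dseth
\cite{HR} treated $m=0$.

The model for these results is the $(3k-4)$-Theorem in $\z$, due for
distinct summands to Freiman \cite{FR}, Lev and Smeliansky \cite{LS} and
Stanchescu \cite{ST}. We take it in the form given in
\cite[Theorem 7.1]{GBOOK}; see also \cite[Theorem 1.1]{GHIGH}. Write
$\ell_r(X)$ for the least number of terms in an arithmetic progression of
difference $r\ne0$ that covers $X$.

\begin{theorem}\label{thm:z}
Let $A,B$ be finite sets of integers and let $m\ge 0$ be an integer. Put
$\delta=1$ if $B$ is a translate of $A$, and $\delta=0$ otherwise. If
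$$
|A+B|\le |A|+|B|+m \quad\mbox{and}\quad |A|,|B|\ge m+3+\delta,
$$
then $\ell_r(A)\le |A|+m+1$ and $\ell_r(B)\le |B|+m+1$ for some $r$.
\end{theorem}

Hamidoune, Serra and Z\'emor \cite{HSZ} conjectured an analogue in $\zp$
and proved it for $m=1$. Our purpose is to give a simpler proof of their
theorem.

\begin{theorem}[\cite{HSZ}]\label{thm:main}
Suppose that $p\ge 53$ and that $A,B\subset\zp$ satisfy $|A|\ge4$,
$|B|\ge5$ and
$$
|A+B|\le |A|+|B|+1\le p-5.
$$
Then $\ell_r(A)\le |A|+2$ and $\ell_r(B)\le |B|+2$ for some $r\in\zp$.
\end{theorem}

Later results allow larger $m$ at the price of additional hypotheses. The
closest to our approach is \cite[Theorem 21.7]{GBOOK}, which assumes
$m+2\le\frac5{16}\lceil\log_2p\rceil$ and so covers $m=1$ for $p>512$. A
preprint of R{\o}dseth \cite{ROD} announced the general conjecture, but the
more recent account in \cite{GHIGH} treats it as open and refers to
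\cite{HSZ} for $m=1$.

\subsection{Method: lifting to the integers, and plan of the paper}

We say that a pair $(X,Y)$ of nonempty subsets of $\zp$ {\it lifts} if one
can choose an integer representative for each element of $X$, and one for
each element of $Y$, so that the resulting sets
$\tilde X,\tilde Y\subset\z$ satisfy
$$
|\tilde X+\tilde Y|=|X+Y|.
$$
This property is preserved when we exchange the sets, translate either of
them, or multiply both by the same nonzero residue. {\it Theorem
\ref{thm:z} holds for every pair that lifts.} Indeed, $\tilde X$ and
$\tilde Y$ are translates only if $X$ and $Y$ are, and $p$ cannot divide
the difference $r$ because $|X|>1$.

Theorem \ref{thm:main} concerns three sets in an almost symmetric way:
$A$, $B$ and the negative of the complement of $A+B$. We show that the two
smallest form a pair that lifts. There are three steps.

\begin{itemize}
\item {\bf Step 1.} If one set of the pair lies in a short progression, then
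the pair lifts. This allows us to shrink either set while keeping the other.
\item {\bf Step 2.} If neither set can be shrunk, then both have at most
seven elements.
\item {\bf Step 3.} These small pairs lift, by an estimate for the minors of
the linear system that records their coinciding sums.
\end{itemize}

The plan of passing to small sets and carrying their structure back is
that of \cite{HSZ}, and \cite[Chapter 21]{GBOOK} combines it with
rectification. The symmetry between the three sets goes back to Vosper
\cite{VOS}. Here it guarantees that the sumset misses at least $18$
residues, and so one counting argument replaces the case analysis of
\cite[Section 3]{HSZ}. In Step 2, Davenport's transform \cite{DAV} and a
double count replace the study of atoms in \cite[Sections 2 and 4]{HSZ}.
That very small sets lift is well known \cite{BLR,LEV}, as is the use of
determinants in such questions \cite{BDS,LEV,LSCH}. We bound the
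determinants by counting spanning trees, which is accurate enough to reach
$p=53$. Apart from Theorem \ref{thm:z}, we quote only the Matrix--Tree
Theorem and the facts on incidence matrices that underlie it.

Section \ref{sec:overlap} contains the counting tools. Sections
\ref{sec:transfer}, \ref{sec:size} and \ref{sec:small} carry out the three
steps, and Section \ref{sec:main} deduces Theorem \ref{thm:main}.

\section{A bound on the overlap of translates}\label{sec:overlap}

For $Y\subset\zp$ put
$$
\mu(Y)=\max_{d\ne0}|Y\cap(Y+d)|.
$$
Let $T\subset\zp$ have $t$ elements, and let $n(z)$ be the number of
representations of $z$ in $T+Y$. Then $\sum n(z)=t|Y|$ and
$\sum\binom{n(z)}2\le\binom t2\mu(Y)$. Every positive integer $n$ satisfies
$\binom n2\ge n-1$ and $\binom n2\ge 2n-3$. Summing over $z\in T+Y$ gives
\begin{align}
|T+Y|&\ge t|Y|-\binom t2\mu(Y),\label{eq:one}\\
3|T+Y|&\ge 2t|Y|-\binom t2\mu(Y).\label{eq:two}
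\end{align}

The next lemma plays the part of Hamidoune's intersection property of atoms
\cite{HAM}.

\begin{lemma}\label{lem:dav}
Let $X,Y\subset\zp$ be nonempty, put $s=|X+Y|$, and let $k$ be a positive
integer with $(p-s)(|Y|-k)>ks$. Suppose that
$$
|X+Y'|-|Y'|>s-|Y|
$$
for every $Y'\subset Y$ with $k<|Y'|<|Y|$. Then $\mu(Y)\le k$.
\end{lemma}

\begin{proof}
For $e\in\zp$ consider the Davenport transform
$$
Y_e=\{y\in Y:\ e-y\notin X+Y\}.
$$
The set $e-(Y\setminus Y_e)$ lies in $X+Y$. It is disjoint from $X+Y_e$,
since $e-y=x+y'$ with $x\in X$ and $y,y'\in Y$ gives $e-y'\in X+Y$. Hence
$|X+Y_e|-|Y_e|\le s-|Y|$. For every $e$ we therefore have $|Y_e|\le k$ or
$Y_e=Y$.

Since $\sum_e|Y_e|=(p-s)|Y|>kp$, we have $Y_e=Y$ for some $e$. On the other
hand $Y_e\neq Y$ when $e\in X+Y+Y$. Any $d\ne0$ generates $\zp$, so there
is an $e$ with $Y_e=Y$ and $Y_{e+d}\ne Y$. If $y\in Y\cap(Y+d)$, then
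$y-d\in Y_e$ and thus $y\in Y_{e+d}$. It follows that
$|Y\cap(Y+d)|\le|Y_{e+d}|\le k$.
\end{proof}

\section{Lifting a pair with one short set}\label{sec:transfer}

Let $y$ and $y+g$, with $1\le g\le p$, be consecutive elements of $Y$ in
the cyclic order of $\zp$. We call $\{y+1,\ldots,y+g-1\}$ a {\it gap} of
$Y$ of {\it span} $g$.

\begin{lemma}\label{lem:gap}
If $Y$ has a gap of span $g\ge\ell_1(X)$, then $(X,Y)$ lifts. In
particular, $(X,Y)$ lifts if $\ell_r(X)\le\lceil p/|Y|\rceil$ for some $r$.
\end{lemma}

\begin{proof}
Represent $X$ and $Y$ inside intervals of $g$ and $p-g+1$ integers
respectively. The sums lie among $p$ consecutive integers, so distinct sums
remain distinct modulo $p$. For the second assertion we may take $r=1$, and
the $|Y|$ spans add up to $p$.
\end{proof}

\begin{proposition}\label{prop:transfer}
Let $X,Y\subset\zp$ be nonempty, with $|X|\ge4$ and
$$
|X+Y|\le\min(|X|+|Y|+1,\ p-15).
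$$
If $\ell_r(X)\le|X|+2$ for some $r$, then $(X,Y)$ lifts.
\end{proposition}

\begin{proof}
We may take $r=1$. Then $X$ is an interval with at most two holes, so it
consists of at most three runs of consecutive residues. Translate $X$ so
that a longest run is $\{0,\ldots,q\}$, and let the interval be
$\{-u,\ldots,v\}$, where $u\ge0$ and $v\ge q$. Since $4\le|X|\le3(q+1)$, we
have $q\ge1$. Also $Y\subset X+Y$, and
\begin{equation}\label{eq:seven}
|(X+Y)\setminus Y|\le|X|+1\le3q+4\le7q.
\end{equation}

Suppose that $(X,Y)$ does not lift. By Lemma \ref{lem:gap}, every gap
$\{y+1,\ldots,y+g-1\}$ of $Y$ has $g\le u+v$. Let $y+t$, with $0<t<g$, be an
element of this gap outside $X+Y$. Neither $t$ nor $t-g$ belongs to $X$. So
either $t\le v$ and $t$ is a hole in $\{1,\ldots,v\}$, or $t>v$ and $t-g$
is a hole in $\{-u,\ldots,-1\}$. Hence each gap has at most two elements
outside $X+Y$.

Moreover $t>q$, so a gap with such an element also contains the $q$
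elements $y+1,\ldots,y+q$ of $(X+Y)\setminus Y$. By \eqref{eq:seven} there
are at most seven such gaps. Thus $p-|X+Y|\le14$, a contradiction.
\end{proof}

\section{On the size of minimal pairs}\label{sec:size}

Call a pair $(X,Y)$ of subsets of $\zp$ {\it admissible} if
$$
|X|,|Y|\ge4,\qquad |X|+|Y|\ge9,\qquad
|X+Y|\le\min(|X|+|Y|+1,\ p-18).
$$
If an admissible pair lifts, then Theorem \ref{thm:z} applies to it with
$m=1$, because $|X|=|Y|$ forces $|X|\ge5$.

An admissible pair is {\it minimal} if replacing one of its sets by a
proper subset never gives an admissible pair. In that case
\begin{equation}\label{eq:min}
|X+Y'|-|Y'|\ge|X|+2>|X+Y|-|Y|
\end{equation}
for every $Y'\subsetneq Y$ with $|Y'|\ge4$ and $|X|+|Y'|\ge9$. The same
holds with $X$ and $Y$ exchanged.

\begin{proposition}\label{prop:size}
A minimal pair $(X,Y)$ with $|X|\le|Y|$ satisfies one of the following:
\begin{itemize}
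\item[(i)] $|X|=4$ and $|Y|\le7$;
\item[(ii)] $5\le|X|\le|Y|\le6$ and $\mu(Y)\le3$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $a=|X|$, $b=|Y|$ and $s=|X+Y|$, so that $s\le a+b+1$ and $p-s\ge18$.

Suppose that $a=4$ and $b\ge8$. Then $18(b-4)>4(b+5)\ge4s$, so
\eqref{eq:min} and Lemma \ref{lem:dav} give $\mu(Y)\le4$. Now
\eqref{eq:two} with $T=X$ yields $3(b+5)\ge8b-24$. This says $5b\le39$, a
contradiction.

Let $a\ge5$. Then $18(b-3)>3(2b+1)\ge3s$, so \eqref{eq:min} and Lemma
\ref{lem:dav} give $\mu(Y)\le3$. Applying \eqref{eq:one} to three elements
of $X$, we get $a+b+1\ge3b-9$, that is,
\begin{equation}\label{eq:ab}
2b\le a+10.
\end{equation}
In particular $b\le10$ and $s\le21$.

Suppose that $b\ge7$. If $X'\subset X$ has two or three elements, then
\eqref{eq:one} gives
$$
|X'+Y|-|X'|\ge\min(2b-5,\ 3b-12)\ge b+2>s-a.
$$
By minimality, $|X'+Y|-|X'|>s-a$ holds for the larger proper subsets $X'$
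as well. As $18(a-1)>21\ge s$, Lemma \ref{lem:dav} applies to $(Y,X)$ with
$k=1$ and gives $\mu(X)\le1$. By \eqref{eq:one}, four translates of $X$
then cover at least $4a-6$ residues. Hence $a+b+1\ge4a-6$, or $b\ge3a-7$.
Together with \eqref{eq:ab} this gives $5a\le24$, a contradiction.
\end{proof}

\section{Lifting small sets}\label{sec:small}

From now on $p\ge53$. We recall some standard facts about a multigraph
$\Gamma$ on $i+1$ vertices; see \cite[Chapter 9]{STAN}. Every minor of an
oriented incidence matrix of $\Gamma$ is $0$ or $\pm1$. A minor of order
$i$ is nonzero exactly when its $i$ edges form a spanning tree. If $\Gamma$
has no loops, its Laplacian $L$ has the degrees on the diagonal and minus
the edge multiplicities elsewhere. The eigenvalues
$0,\lambda_1,\ldots,\lambda_i$ of $L$ are nonnegative, and by the
Matrix--Tree Theorem the number of spanning trees is
$$
\tau(\Gamma)=\frac{\lambda_1\cdots\lambda_i}{i+1}.
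$$
Following Grimmett \cite{GRIM}, we estimate this by the inequality of
arithmetic and geometric means.

\begin{lemma}\label{lem:trees}
If $\Gamma$ has five vertices and at most eight edges, or four vertices and
at most nine edges, then $\tau(\Gamma)<53$.
\end{lemma}

\begin{proof}
After deleting loops and adding edges, we may assume that $\Gamma$ is
loopless with exactly eight, respectively nine, edges. In the first case
$\sum\lambda_j=16$, so $\tau(\Gamma)\le4^4/5<53$.

In the second case $\sum\lambda_j=18$. The four degrees are integers with
sum $18$, and the six multiplicities are integers with sum $9$. Therefore
$$
\sum\lambda_j^2=\operatorname{tr}L^2\ge
(2\cdot4^2+2\cdot5^2)+2(3\cdot1^2+3\cdot2^2)=112.
$$
Thus $\lambda_1\lambda_2+\lambda_1\lambda_3+\lambda_2\lambda_3\le
(18^2-112)/2=106$, and $\tau(\Gamma)\le\frac14(106/3)^{3/2}<53$.
\end{proof}

\begin{lemma}\label{lem:small}
Let $X,Y\subset\zp$ be nonempty. If $|X|=4$ and $|Y|\le7$, or if
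$|X|=|Y|=5$, then $(X,Y)$ lifts.
\end{lemma}

\begin{proof}
Take unknowns $\alpha_x$ for $x\in X$ and $\beta_y$ for $y\in Y$. For every
coincidence $x+y=x'+y'$ in $X+Y$ with $x\neq x'$, write the equation
$$
\alpha_x-\alpha_{x'}+\beta_y-\beta_{y'}=0.
$$
Let $M$ be the integer matrix of this system. Modulo $p$ it has the
solution $\alpha_x=x$, $\beta_y=y$, and we need an integer solution that
reduces to this one. It suffices to show that $M$ has the same rank over
$\mathbb Q$ as over $\zp$. Indeed, the integer kernel of $M$ is a direct
summand of $\z^{|X|+|Y|}$. Its reduction modulo $p$ thus has dimension
$|X|+|Y|-\operatorname{rank}_{\mathbb Q}M$, and is the whole kernel modulo
$p$ when the ranks agree.

So let $D$ be a square submatrix of $M$ with $\det D\ne0$. We show that
$|\det D|<53$. Say $D$ uses $i$ of the $\alpha$-columns and $j$ of the
$\beta$-columns. The columns of $M$ of each kind add up to zero, so $i<|X|$
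and $j<|Y|$. View each row of $D$ as an edge $xx'$ on the vertex set $X$,
and merge into one vertex all the elements of $X$ whose columns are not
used. This gives a multigraph $\Gamma$ with $i+1$ vertices and $i+j$ edges.

Take the Laplace expansion of $\det D$ along the $\alpha$-columns. Up to
sign, each term is a product of two minors of oriented incidence matrices,
so it is $0$ or $\pm1$. It vanishes unless the $i$ chosen rows form a
spanning tree of $\Gamma$. Hence $|\det D|\le\tau(\Gamma)$. If $i\le2$,
then $\tau(\Gamma)\le\binom{i+j}{i}\le\binom82=28$. Otherwise $i=3$ and
$j\le6$, or $i=4$ and $j\le4$, and Lemma \ref{lem:trees} applies.
\end{proof}

\begin{proposition}\label{prop:minimal}
Every minimal pair lifts.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:size} and Lemma \ref{lem:small}, we may assume
that $|X|\in\{5,6\}$, $|Y|=6$ and $\mu(Y)\le3$. The last condition implies
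that a set of four or more elements is moved into $Y$ by at most one
translation. We first find five-element sets $X'\subset X$ and
$Y'\subset Y$ such that
\begin{equation}\label{eq:sub}
|X'+Y'|\le
\begin{cases}
11&\mbox{if $Y'$ is a translate of $X'$,}\\
12&\mbox{otherwise.}
\end{cases}
\end{equation}

If $|X|=5$, take $X'=X$ and any $Y'$ that is not a translate of $X$.

Let $|X|=6$. Then $|X+Y|\le13$, while \eqref{eq:min} gives
$|X+(Y\setminus\{y\})|\ge13$ for every $y\in Y$. So there are exactly $13$
sums, each with at least two representations. As $36<3\cdot13$, some sum
has exactly two, say $x_1+y_2=x_2+y_1$. This sum is missing from
$$
(X\setminus\{x_i\})+(Y\setminus\{y_i\})
$$
for both $i=1$ and $i=2$. We obtain \eqref{eq:sub} unless
$Y\setminus\{y_i\}=(X\setminus\{x_i\})+t_i$ for $i=1,2$ and some $t_1,t_2$.
In that event both translations move $X\setminus\{x_1,x_2\}$ into $Y$. Then
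$t_1=t_2$ and $Y=X+t_1$, so we may assume $Y=X$.

The $21$ unordered pairs from $X$, repetition allowed, have $13$ different
sums. Hence at least five sums come from a single unordered pair. Each of
these pairs has two distinct elements, because every sum has at least two
ordered representations. Two of them therefore share an element $w$, and
$X'=Y'=X\setminus\{w\}$ satisfies $|X'+Y'|\le11$. This proves
\eqref{eq:sub}.

The pair $(X',Y')$ lifts by Lemma \ref{lem:small}. By \eqref{eq:sub},
Theorem \ref{thm:z} applies with $m=1$ or $m=2$ and gives $\ell_r(X')\le8$
for some $r$. Since $\lceil p/6\rceil\ge9$, the pair $(X',Y)$ lifts by
Lemma \ref{lem:gap}. As $|X'+Y|\le13$, Theorem \ref{thm:z} with $m=2$ now
gives $\ell_{r'}(Y)\le9$ for some $r'$. Lemma \ref{lem:gap}, with the sets
exchanged, shows that $(X,Y)$ lifts.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

To recover the largest of the three sets we need a long progression in the
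sum of the other two. The hole count below is a simple case of an argument
of Bardaji and Grynkiewicz \cite{BG}.

\begin{lemma}\label{lem:long}
Let $X\subset I=\{0,\ldots,|X|+1\}$ and $Y\subset J=\{0,\ldots,|Y|+1\}$ be
sets of integers with $|X|\ge4$ and $|Y|\ge5$. Then $X+Y$ contains
$|X|+|Y|-1$ consecutive integers.
\end{lemma}

\begin{proof}
There are four holes, two in $I$ and two in $J$. Each occurs in at most one
representation of a given element of $I+J$. All terms of $I+J$ except the
first four and the last four have at least five representations, and so lie
in $X+Y$. Let $i,j\in\{0,\ldots,4\}$ be least such that removing the first
$i$ and the last $j$ terms of $I+J$ leaves a subset of $X+Y$.

If $i>0$, the $i$-th term has $i$ representations and is not in $X+Y$. So
the first $i$ terms of $I$ and of $J$ together include at least $i$ holes.
Likewise their last $j$ terms include at least $j$ holes. Since $|I|\ge6$
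and $|J|\ge7$, allowing for holes counted twice gives
$$
i+j\le4+\max(0,i+j-6)+\max(0,i+j-7).
$$
This fails for $5\le i+j\le8$, so $i+j\le4$. The lemma follows because
$|I+J|=|X|+|Y|+3$.
\end{proof}

We now prove Theorem \ref{thm:main}. First, every admissible pair $(X,Y)$
lifts, by induction on $|X|+|Y|$. For a minimal pair this is Proposition
\ref{prop:minimal}. Otherwise we may assume that $(X,Y')$ is admissible for
some $Y'\subsetneq Y$. That pair lifts by induction, so Theorem \ref{thm:z}
gives $\ell_r(X)\le|X|+2$ for some $r$. Then $(X,Y)$ lifts by Proposition
\ref{prop:transfer}.

Let $A$ and $B$ be as in the theorem. Choose a set $C$ disjoint from
$-(A+B)$ with $|C|=p-1-|A|-|B|\ge5$. Rename $A,B,C$ as $X,Y,Z$ so that
$|X|\le|Y|\le|Z|$. Then
$$
0\notin X+Y+Z,\qquad |X|+|Y|+|Z|=p-1.
$$
We have $|X|\ge4$, $|Y|\ge5$ and $|Z|\ge\lceil 52/3\rceil=18$. Since $X+Y$
is disjoint from $-Z$,
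$$
|X+Y|\le p-|Z|=|X|+|Y|+1.
$$
Thus $(X,Y)$ is admissible, and it lifts. Theorem \ref{thm:z} provides $r$
with $\ell_r(X)\le|X|+2$ and $\ell_r(Y)\le|Y|+2$. By Lemma \ref{lem:long},
$X+Y$ contains a progression of difference $r$ with $|X|+|Y|-1<p$ terms.
Its complement is a progression of difference $r$ with $|Z|+2$ terms, and
it contains $-Z$. So $\ell_r(Z)\le|Z|+2$ as well. Since $A$ and $B$ are
among $X,Y,Z$, the theorem is proved.\ \rule{1mm}{2mm}

\end{document}
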